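\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rZ}{\widetilde{\mathbb{Z}}}
\newcommand{\s}{\mathrm{S}}
\newcommand{\HG}{H_{\mathrm{G}}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Ltop}{L^{\mathrm{top}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pol}{Pol}
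\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title[Strict and homotopy commutative cohomologies]{The exact discrepancy between strict and homotopy commutative cohomologies of monoids and rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andr\'e-Quillen cohomology is compared, in all dimensions and over the integers, with the higher level cohomologies of commutative monoids and rings. The discrepancy is bounded by explicit least common multiples, and finite monoids show that the bounds are optimal. In particular, the algebraic and the topological cotangent complexes of any ring homomorphism are isogenous in degrees $\leq k$, with optimal multiplier $\lcm(1,\dots,\lfloor k/2\rfloor+1)$. As an application, simplicial commutative monoids are shown not to be determined by their $E_\infty$-structure.
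\end{abstract}

\maketitle

\section{Introduction and summary}

In \cite{quillen}, Quillen defines the cohomology of a commutative algebra by resolving it by free commutative ones. An older method, due to Eilenberg and Mac Lane \cite{E-M}, consists of iterating the bar construction $r$ times, and it sees commutativity only up to homotopy. For a commutative monoid $M$ and an $\HH M$-module $\A$, the first method gives Grillet's groups $\HG^n(M,\A)$ \cite{grillet,grillet22}. The second gives the $r$th level groups $H^j(M,r;\A)$ of Calvo-Cervera and Cegarra \cite{c-c}, which have the advantage of being defined by explicit cochains in every dimension. There are comparison and suspension homomorphisms
$$
\kappa_r:\HG^n(M,\A)\to H^{n+r-1}(M,r;\A),\qquad
\s^*:H^{n+r}(M,r+1;\A)\to H^{n+r-1}(M,r;\A),
$$
with $\s^*\kappa_{r+1}=\kappa_r$, and $\s^*$ is bijective when $r\geq n$. By inspecting cochains, it is proved in \cite[Proposition 5.11]{c-c} that Grillet's groups agree with these stable groups for $n=1,2$, and embed in them for $n=3$. What happens for larger $n$ is left undetermined there.

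For commutative rings, the same two methods yield Andr\'e-Quillen cohomology and higher order Hochschild cohomology \cite{pirashvili}. The stable value of the latter is $\Gamma$-cohomology \cite{R-W}, that is, topological Andr\'e-Quillen cohomology \cite{B-Mc,B-M}. Rationally the comparison is understood: $\kappa_r$ is split injective, and it is bijective in the stable range \cite{quillen,pirashvili,R-W}. Over the integers, the closest results known to us are the agreement of the two cotangent complexes in the lowest degrees \cite[\S 25.3]{lurie} and the spectral sequences of Schwede \cite{schwede} and Richter \cite{richter}. Bounding such a spectral sequence term by term gives annihilators in which the exponent of a fixed prime grows linearly with $n$.

Here, we determine the exact annihilators. In them the exponent of each prime grows only logarithmically. Write
$$\lambda(m)=\lcm(1,2,\dots,m),\qquad \lambda(0)=1.$$
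Theorems \ref{bounds} and \ref{optimal} state the following, for every $n\geq 1$.
\begin{itemize}
\item For $r\geq 2$, the kernel of $\kappa_r$ is annihilated by $\lambda(\lfloor n/2\rfloor)$.
\item For $r\geq 1$, every class in the image of $\s^*$ comes from $\HG^n(M,\A)$ after multiplication by $\lambda(\lceil n/2\rceil)$. In particular, for $r\geq n$, this number annihilates the cokernel of $\kappa_r$.
\item Both numbers are optimal for each $n$ and $r$, and they are attained by finite inverse monoids.
\item The same bounds hold for all commutative algebras over any commutative ring, with no flatness or finiteness hypothesis. They are attained by finitely generated flat $\Z$-algebras.
\end{itemize}
Thus, a single additional level of commutativity already forces strict commutativity, up to a universal multiple. In the stable range, the first values are these.
$$
\begin{array}{l|cccccccccc}
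n&1&2&3&4&5&6&7&8&9&10\\ \hline
\text{exponent of the kernel}&1&1&1&2&2&6&6&12&12&60\\
\text{exponent of the cokernel}&1&1&2&2&6&6&12&12&60&60
\end{array}
$$
So the injectivity found in \cite{c-c} fails in every dimension $n\geq4$. We also draw two homotopical consequences.
\begin{itemize}
\item For any homomorphism of commutative rings, the canonical map $\tau_{\leq k}\Ltop\to\tau_{\leq k}L$ between the truncated topological and algebraic cotangent complexes has a two-sided inverse up to multiplication by $\lambda(\lfloor k/2\rfloor+1)$. No smaller number works in general (Corollaries \ref{isogeny} and \ref{isogopt}).
\item For each $k\geq 2$, there are simplicial commutative monoids, with homotopy only in dimensions $0$ and $k$, that are equivalent as $E_\infty$-spaces but not as commutative monoids (Theorem \ref{exotic}).
\end{itemize}

The comparison homomorphisms are constructed in Section \ref{sect2}. The numbers $\lambda(m)$ enter in Section \ref{sect3}, as the denominators of a logarithm defined on the loops of a nilpotent simplicial algebra, and the bounds are deduced in Section \ref{sect4}. In characteristic zero, the use of a logarithm is the familiar description of the first Eulerian idempotent \cite[\S 4.5]{loday}. Our integral version works with a cosimplicial ring of integer-valued polynomials which is a form of the filtered circle of Moulinos-Robalo-To\"en \cite{MRT} and Raksit \cite{raksit}. That circle was used by Mundinger \cite{mundinger} to study the first Hochschild-Kostant-Rosenberg differential in characteristic $p$, whose non-vanishing is due to Antieau, Bhatt and Mathew \cite{ABM}.

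In Section \ref{sect5}, we show that the cohomologies of commutative monoids contain those of diagrams of Eilenberg-Mac Lane spaces over finite lattices. This allows us, in Section \ref{sect6}, to transplant to finite monoids the Mac Lane cohomology of $\Z$, known from B\"okstedt \cite{bokstedt} and Franjou-Pirashvili \cite{F-P}, and so to prove optimality. Section \ref{sect7} contains the application to $E_\infty$-spaces.

\section{The comparison homomorphisms}\label{sect2}

Complexes are graded homologically, and simplicial modules are identified with their chain complexes. We write $[X,Y]$ for morphisms in a derived category. A complex $X$ is {\em $k$-connective} if $H_iX=0$ for $i<k$. In that case, $[X,\A[j]]=0$ for every module $\A$ and every $j<k$. For a pointed set $Y$, we put $\rZ Y=\Z[Y]/\Z[*]$. Finally, $S^1=\Delta^1/\partial\Delta^1$ and $S^{r+1}=S^r\wedge S^1$.

\subsection{Suspensions of commutative algebras}
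Let $K$ be a commutative ring, and let $R$ be a commutative $K$-algebra graded by a commutative monoid of weights, which may be trivial. All modules, algebras and homomorphisms are understood to be graded, and limits are formed weight by weight; see \cite{AKM} for this formalism.

Simplicial non-unital commutative $R$-algebras form a pointed simplicial model category \cite[II.4]{HA}, in which every object is fibrant. We have the adjoint functors $\Sigma J=J\wedge S^1$ and $\Omega B=\Map_*(S^1,B)$, the latter being computed on underlying modules. The functor of indecomposables, $QJ=J/J^2$, is left adjoint to the functor $V\mapsto V^{\tr}$ that gives a module the zero multiplication. There are natural maps of simplicial modules
$$
h:J\to QJ,\qquad \sigma:J[1]=J\otimes\rZ S^1\to\Sigma J .
$$

Choose a free simplicial resolution $P\to R$ over $K$, and put
$$
J_0=\ker(R\otimes_KP\to R),\qquad J_r=\Sigma^rJ_0=J_0\wedge S^r .
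$$
These algebras are cofibrant, and they are degreewise free as $R$-modules. The cotangent complex is $L=QJ_0$. Hence $QJ_r=L\otimes\rZ S^r\simeq L[r]$, and the maps $h_r:J_r\to L[r]$ satisfy $h_{r+1}\sigma=h_r[1]$. For an $R$-module $\A$ and $n,r\geq1$, define
$$
\HG^n(R,\A)=[L,\A[n-1]],\qquad H^{n+r-1}(R,r;\A)=[J_r,\A[n+r-1]].
$$
The first is the Andr\'e-Quillen group $D^{n-1}(R/K,\A)$, indexed as Grillet does. The second is the (derived) Hochschild cohomology of order $r$. We let $\kappa_r$ be composition with $h_r$, and $\s^*$ composition with $\sigma$.

\begin{lemma}\label{conn}
$(i)$ For $r\geq2$ and $m\geq0$, the ideal $J_r^{m+1}$ is $(r+2m)$-connective.

$(ii)$ For $r\geq1$, the cone of $\sigma:J_r[1]\to J_{r+1}$ is $(2r+2)$-connective. Hence $\s^*:H^{n+r}(R,r+1;\A)\to H^{n+r-1}(R,r;\A)$ is bijective for $r\geq n$.
\end{lemma}
\begin{proof}
$(i)$ The algebra $J_r$ is the diagonal of a bisimplicial one, so we may fix a simplicial degree $i$ of $P$. After translating the variables, $R\otimes_KP_i$ is a symmetric algebra $\Sym(V)$ on a free module, with its standard augmentation. The $(m+1)$st power of the augmentation ideal of its $r$-fold suspension is $\bigoplus_{d>m}\Sym^d(V\otimes\rZ S^r)$. By d\'ecalage \cite[I.4.3.2.1]{illusie}, the $d$th summand is equivalent to $\mathrm{L}\Gamma^d(V[r-2])[2d]$, which is $(r-2+2d)$-connective.

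$(ii)$ The algebra $R\oplus J_{r+1}$ is the diagonal of the simplicial bar construction on $R\oplus J_r$. So the cone is filtered with quotients $J_r^{\otimes i}[i]$, $i\geq 2$. Now $J_r$ is $r$-connective, by $(i)$ if $r\geq2$, and because it vanishes in degree $0$ if $r=1$.
\end{proof}

In the ungraded case, $\Ltop=\operatorname{hocolim}_rJ_r[-r]$ is the cotangent complex of $K\to R$ as a map of $E_\infty$-rings \cite{B-Mc,B-M}, and the $h_r$ assemble to the canonical map $h:\Ltop\to L$ \cite[\S 25.3]{lurie}. Thus, for $r\geq n$, the map $\kappa_r$ is the comparison from $D^{n-1}(R/K,\A)$ to $\mathrm{TAQ}^{n-1}(R/K,\A)=[\Ltop,\A[n-1]]$.

\subsection{The case of a commutative monoid}\label{monoidcase}
An $\HH M$-module consists of abelian groups $\A(x)$, $x\in M$, with an action $y_*:\A(x)\to\A(xy)$ of $M$. This is just a graded module over the $M$-graded ring $R=\Z[M]$. As in \cite{c-c}, $\ZZ S$ denotes the free $\HH M$-module on a set $S$ over $M$.

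Let $F\to M$ be the cotriple resolution by free commutative monoids, and take $K=\Z$ and $P=\Z[F]$. Then $L$ is degreewise free on the generators of $F$, and $\Hom(L,\A)$ is the complex of derivations of $F$ in $\A$. So $\HG^n(R,\A)=\HG^n(M,\A)$; cf.\ \cite[\S 5]{AKM}.

For a commutative monoid $N$ and a finite pointed set $Y$, let $N\wedge Y$ be the monoid of families $(x_y)_{y\neq*}$ of elements of $N$. A pointed map multiplies together the entries with the same image, and it discards those sent to the base point. Thus $N\wedge S^1$ is the nerve of $N$. With this notation,
\begin{equation}\label{model}
R\oplus J_r=\ZZ(F\wedge S^r),
\end{equation}
where the weight of a family is the product in $M$ of its entries, and a discarded entry of weight $x$ acts by $x_*$.

\begin{proposition}
For $j,r\geq1$, the group $H^j(R,r;\A)$ is isomorphic to the group $H^j(M,r;\A)=H^j\Hom(\B^r(\ZZ M),\A)$ of \cite{c-c}, compatibly with suspensions.
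\end{proposition}
\begin{proof}
This is the comparison of Eilenberg and Mac Lane \cite{E-M} between the two bar constructions. Put $C_r=\ZZ(M\wedge S^r)$. Since $F\to M$ is a weak equivalence, so is $R\oplus J_r\to C_r$. Now $C_0=\ZZ M$, and $C_{r+1}$ is the diagonal of the simplicial bar construction on $C_r$. On normalized chains, the shuffle map is symmetric monoidal, so it gives a quasi-isomorphism of commutative DGA-algebras $\B(C_r)\to C_{r+1}$, compatible with suspension. All the modules involved are projective, so $\B$ preserves these quasi-isomorphisms. By induction, $\B^r(\ZZ M)\simeq C_r$.
\end{proof}

\section{A logarithm on loop algebras}\label{sect3}

Fix an integer $m\geq1$. For a finitely generated free abelian group $V$, let $\Int_j(V)$ be the group of integer-valued polynomials on $V$, of degree $\leq j$, which vanish at $0$. In coordinates, a basis consists of the products $\binom{x}{a}=\prod_i\binom{x_i}{a_i}$ with $1\leq|a|\leq j$. Taking leading terms gives a natural isomorphism
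$$\Int_j(V)/\Int_{j-1}(V)\cong\Hom(\Sym^jV,\Z).$$
The derivative of $\binom{t}{j}$ at $t=0$ is $(-1)^{j-1}/j$, and $\binom{x}{a}$ has zero differential at $0$ when two of the $a_i$ are non-zero. Therefore, there is a natural homomorphism
\begin{equation}\label{der}
\Int_m(V)\to\Hom(V,\Z),\qquad \varphi\mapsto\lambda(m)\,(d\varphi)_0 .
\end{equation}

Let $B$ be a non-unital commutative algebra with $B^{m+1}=0$. By taking finite differences at $0$, one sees that $\Int_m(V)\otimes B$ embeds in the algebra of all functions $V\to B$. Put
$$
\Pol(V,B)=\sum_{j=1}^m\Int_j(V)\cdot B^j=\bigoplus_{1\leq|a|\leq m}\binom{x}{a}B^{|a|}.
$$
This is a subalgebra, functorial in $V$ and $B$, and it contains the linear functions $\Hom(V,B)$. From \eqref{der} we get a natural linear map
$$D:\Pol(V,B)\to\Hom(V,B),$$
which is multiplication by $\lambda(m)$ on linear functions.

The map $D$ vanishes on products. Indeed, let $\varphi\in\Int_i(V)$, $b\in B^i$, $\varphi'\in\Int_j(V)$ and $b'\in B^j$. If $i+j>m$, then $bb'=0$. Otherwise, $\varphi\varphi'$ belongs to $\Int_m(V)$ and has zero differential at $0$. Thus $D$ is a homomorphism of algebras into $\Hom(V,B^{\tr})$.

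\begin{proposition}\label{log}
For simplicial non-unital commutative algebras $B$ with $B^{m+1}=0$, there are natural homomorphisms of simplicial algebras
$$
\Omega B\overset{\alpha}{\longleftarrow}\Omega'B\overset{\beta}{\longrightarrow}\Omega(B^{\tr})
$$
and a natural map of simplicial modules $\iota:\Omega B\to\Omega'B$, such that $\alpha$ is a trivial fibration, $\alpha\iota=\mathrm{id}$, and $\beta\iota=\lambda(m)$. If $B^2=0$, then $\beta=\lambda(m)\alpha$.
\end{proposition}
\begin{proof}
Let $V_\bullet=\rZ S^1$, so that $V_k\cong\Z^k$. Restriction along $S^1\to V_\bullet$, and the map $D$, are homomorphisms of cosimplicial simplicial algebras
$$
\Map_*(S^1_\bullet,B)\longleftarrow\Pol(V_\bullet,B)\longrightarrow\Hom(V_\bullet,B^{\tr})=\Map_*(S^1_\bullet,B^{\tr}).
$$
The first one has a linear section, the inclusion of $\Hom(V_\bullet,B)$. Put $\Omega'B=\Tot\Pol(V_\bullet,B)$, and obtain $\alpha$, $\beta$, $\iota$ by applying $\Tot$ to these three maps. The two equations are clear. If $B^2=0$, then all the elements of $\Pol(V,B)$ are linear, which gives the last assertion. Being surjective, $\alpha$ is a fibration.

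It remains to see that $\iota$ is a weak equivalence. The normalization of $\Pol(V_\bullet,B)$ in cosimplicial degree $k$ involves only the $\binom{x}{a}$ with $a_1,\dots,a_k\geq1$, so it vanishes for $k>m$. Hence $\Tot$ computes the connective cover of the total complex of a bicomplex with finitely many columns. It is then enough to prove that $\Pol(V_\bullet,B)/\Hom(V_\bullet,B)$ is acyclic in the cosimplicial direction.

Filtered by polynomial degree, it has quotients $\Hom(\Sym^jV_\bullet,\Z)\otimes B^j$, for $2\leq j\leq m$. Now $\Sym(V_\bullet)$ is the bar construction of $\Z[t]$. Its homology $\mathrm{Tor}^{\Z[t]}(\Z,\Z)$ lies in polynomial degrees $0$ and $1$. So, for $j\geq2$, $\Sym^jV_\bullet$ is an acyclic non-negative complex of free abelian groups. It is therefore contractible, and the quotients are acyclic.
\end{proof}

\begin{proposition}\label{split}
Let $J=\Sigma J'$, with $J'$ cofibrant, and factor $h$ as
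$$J\overset{\rho}{\longrightarrow}J/J^{m+1}\overset{\bar h}{\longrightarrow}QJ.$$
There is a map of simplicial modules $s:QJ\to J/J^{m+1}$ such that, in the derived category,
$$
\bar h\,s=\lambda(m),\qquad s\,h\,\sigma=\lambda(m)\,\rho\,\sigma .
$$
\end{proposition}
\begin{proof}
Put $B=J/J^{m+1}$, and let $\rho':J'\to\Omega B$ be the adjoint of $\rho$. As $J'$ is cofibrant, there is a homomorphism $g:J'\to\Omega'B$ with $\alpha g=\rho'$. The adjoint of $\beta g$ is a homomorphism $J\to B^{\tr}$, so it is of the form $sh$ for a unique map of modules $s$.

Apply the naturality in Proposition \ref{log} to $\bar h:B\to(QJ)^{\tr}$. We get
$$\Omega(\bar h)\beta g=\lambda(m)\,\Omega(\bar h)\alpha g=\lambda(m)\,\Omega(\bar h)\rho'.$$
Taking adjoints, $\bar hsh=\lambda(m)h$. Since $h$ is surjective, $\bar hs=\lambda(m)$.

The module maps $g$ and $\iota\rho'$ have the same composite with the weak equivalence $\alpha$, so they agree in the derived category. Hence, there, $\beta g=\beta\iota\rho'=\lambda(m)\rho'$. The adjoints of $\beta g$ and $\rho'$ as maps of simplicial modules are $sh\sigma$ and $\rho\sigma$, and the second equation follows.
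\end{proof}

\section{The torsion bounds}\label{sect4}

\begin{theorem}\label{bounds}
Let $R$ be any commutative $K$-algebra, graded or not, $\A$ any $R$-module, and $n\geq1$.

$(i)$ For $r\geq2$, the kernel of $\kappa_r:\HG^n(R,\A)\to H^{n+r-1}(R,r;\A)$ is annihilated by $\lambda(\lfloor n/2\rfloor)$.

$(ii)$ For $r\geq1$ and $u\in H^{n+r}(R,r+1;\A)$, the class $\lambda(\lceil n/2\rceil)\,\s^*u$ belongs to the image of $\kappa_r$. If $r\geq n$, the cokernel of $\kappa_r$ is annihilated by $\lambda(\lceil n/2\rceil)$.

In particular, the same holds for the cohomology groups of any commutative monoid $M$ with coefficients in any $\HH M$-module.
\end{theorem}
\begin{proof}
$(i)$ Put $m=\max(1,\lfloor n/2\rfloor)$ and $j=n+r-1$, and apply Proposition \ref{split} to $J=J_r$. By Lemma \ref{conn}, $J^{m+1}$ is $j$-connective, since $r+2m\geq j$. Then $[J^{m+1}[1],\A[j]]=0$, so composition with $\rho$ is injective on $[J/J^{m+1},\A[j]]$. If $c:L[r]\to\A[j]$ satisfies $ch=0$, it follows that $c\bar h=0$. Hence $\lambda(m)c=c\bar hs=0$.

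$(ii)$ Put $m=\lceil n/2\rceil$ and $J=J_{r+1}$. Now $J^{m+1}$ is $(n+r+1)$-connective, so $u:J\to\A[n+r]$ factors as $u=\bar u\rho$. Then
$$
\lambda(m)\,u\sigma=\bar u\,s\,h_{r+1}\,\sigma=(\bar us)\,h_r[1],
$$
which says that $\lambda(m)\s^*u=\kappa_r(\bar us)$. The assertion on the cokernel follows from Lemma \ref{conn}$(ii)$.
\end{proof}

A restriction on $r$ is needed for the cokernel. For $M=\Z^2$, constant coefficients $\Q$, and $n=r+1$, the group $\HG^n(M,\Q)$ is zero, whereas $H^{2r}(K(\Z^2,r),\Q)$ is not. On the other hand, levels $2$ and $3$ suffice to recover Grillet's groups away from small primes.

\begin{corollary}
If every prime $p\leq\lceil n/2\rceil$ acts invertibly on $\A$, then $\HG^n(M,\A)$ is isomorphic to the image of $\s^*:H^{n+2}(M,3;\A)\to H^{n+1}(M,2;\A)$.
\end{corollary}

\begin{corollary}\label{isogeny}
For any homomorphism of commutative rings $K\to R$ and any $k\geq0$, there is a morphism $s:\tau_{\leq k}L\to\tau_{\leq k}\Ltop$, in the derived category of $R$, such that both $hs$ and $sh$ are multiplication by $\lambda(\lfloor k/2\rfloor+1)$.
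\end{corollary}
\begin{proof}
Take $m=\lfloor k/2\rfloor+1$ and $J=J_r$, with $r\geq k+2$. By Lemma \ref{conn}, $\tau_{\leq k}(J[-r])\simeq\tau_{\leq k}\Ltop$, and both $\rho$ and $\sigma:J_{r-1}[1]\to J$ become isomorphisms after applying $\tau_{\leq r+k}$. Now truncate the two equations of Proposition \ref{split}.
\end{proof}

\begin{remark}
For $C$ of order two, $\HG^3(C,A)=0$, so Theorem \ref{bounds} says that $2$ annihilates $H^5(C,3;A)$. The value $\Hom(\Z/4,A)$ given in \cite[Corollary 7.9]{c-c} conflicts with this. The reason is that the boundary of the cell $[w_0|\!|w_0]$, used for \cite[Theorem 7.6]{c-c}, is $-2[w_0|w_0]$ rather than $0$. With this correction one finds the classical value $\Hom(\Z/2,A)$. We make no use of those computations.
\end{remark}

\section{Cohomology of monoids over a finite lattice}\label{sect5}

By a {\em diagram} on a small category we mean a functor to abelian groups. For a diagram $G$, let
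$$T_rG=\rZ\big(G\otimes\rZ S^r\big)$$
be the complex of diagrams of reduced chains on the Eilenberg-Mac Lane spaces $K(G,r)$. There are maps
$$
h:T_rG\to G\otimes\rZ S^r\simeq G[r],\quad [g]\mapsto g;\qquad
\sigma:T_rG[1]\to T_{r+1}G,\quad [g]\otimes y\mapsto[g\otimes y].
$$
For $r\geq1$, the complex $T_rG$ is $r$-connective and $h$ is an isomorphism on $H_r$.

\begin{lemma}\label{gp}
For a simplicial commutative monoid $N$ and $r\geq1$, the map $N\wedge S^r\to N^{\gp}\wedge S^r$ is a weak equivalence. Degreewise group completion preserves weak equivalences of simplicial commutative monoids.
\end{lemma}
\begin{proof}
The nerve of a discrete commutative monoid is weakly equivalent to the nerve of its group completion; see Quillen's appendix to \cite{F-M}. Apply this in each degree to $N\wedge S^{r-1}$. The second assertion follows from the case $r=1$, since the classifying space detects weak equivalences of simplicial groups.
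\end{proof}

Let $E$ be a finite lattice, regarded both as a category and as a monoid under joins. Given a homomorphism $\nu:M\to E$, put $M_e=\{x\in M\mid\nu x\leq e\}$. A diagram $\A$ on $E$ defines an $\HH M$-module $\nu^*\A$, by $x\mapsto\A(\nu x)$.

\begin{proposition}\label{lattice}
Let $G$ be the diagram $e\mapsto M_e^{\gp}$. For $n,r\geq1$, there are isomorphisms
$$
\HG^n(M,\nu^*\A)\cong[G[r],\A[n+r-1]],\qquad H^{n+r-1}(M,r;\nu^*\A)\cong[T_rG,\A[n+r-1]],
$$
under which $\kappa_r$ and $\s^*$ become composition with $h$ and $\sigma$.
\end{proposition}
\begin{proof}
The left adjoint $\Phi$ of $\nu^*$ is Kan extension along the functor $\HH M\to E$ defined by $\nu$. It carries the free module on a generator of weight $x$ to the projective diagram represented by $\nu x$. That diagram takes the value $\Z$ at those $e\geq\nu x$, and $0$ elsewhere. Thus $\Phi J_r$ and $\Phi QJ_r$ are complexes of projective diagrams, and their cohomologies with coefficients in $\A$ are the groups to be computed.

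Let $F_e\subseteq F$ be the inverse image of $M_e$. A product lies in $F_e$ if and only if all its factors do. So $F_e$ is degreewise free on those generators of $F$ that it contains, and $F_e\to M_e$ is a weak equivalence. By \eqref{model},
$$
\Phi J_r(e)=\rZ(F_e\wedge S^r),\qquad \Phi QJ_r(e)=F_e^{\gp}\otimes\rZ S^r.
$$
Since $\Phi$ turns each operator $x_*$ into a structure map of the diagram, the Leibniz rule shows that $\Phi h$ sends a family $(f_y)$ to $\sum_yf_y\otimes y$. By Lemma \ref{gp}, the natural maps $F_e\wedge S^r\to M_e^{\gp}\wedge S^r$ and $F_e^{\gp}\to M_e^{\gp}$ are weak equivalences. They give quasi-isomorphisms $\Phi J_r\to T_rG$ and $\Phi QJ_r\to G\otimes\rZ S^r$, which commute with $h$ and $\sigma$.
\end{proof}

\begin{example}\label{clifford}
For any diagram $G$ on $E$, let $E\ltimes G$ be the set of pairs $(e,g)$, with $g\in G(e)$. Two pairs are multiplied by pushing both entries to $G(e\vee e')$ and adding them there. This is Clifford's construction of the commutative inverse monoids, whose cohomology was studied by Lausch \cite{lausch}. Take $\nu(e,g)=e$. Multiplication by the idempotent $(e,0)$ retracts $(E\ltimes G)_e$ onto the group $G(e)$, so the diagram of group completions is $G$ itself.
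\end{example}

\begin{example}\label{graded}
For $a\in\N^E$, let $\nu a$ be the join of the support of $a$. Let $M'$ be the monoid of pairs $(a,g)$, with $g\in G(\nu a)$, multiplied in the same way. It is finitely generated if the groups $G(e)$ are finite. Inverting the elements $(a,0)$ of $M'_e$ shows that
$$(M'_e)^{\gp}=\Z^{\{e'\,\mid\, e'\leq e\}}\times G(e).$$
So $G$ is a retract of the diagram of group completions of $M'$.
\end{example}

The second example gives access to ungraded rings.

\begin{lemma}\label{ring}
Let $\A$ be a diagram on $E$. Regard $R=\Z[M']$ as an ungraded $\Z$-algebra, and let $A=\bigoplus_{a\in\N^E}\A(\nu a)$, where $(a,g)$ acts by the structure maps $\A(\nu a')\to\A(\nu(a+a'))$. Then the groups $\HG^n(M',\nu^*\A)$ and $H^j(M',r;\nu^*\A)$ are direct summands of $\HG^n(R,A)$ and $H^j(R,r;A)$, compatibly with $\kappa_r$ and $\s^*$.
\end{lemma}
\begin{proof}
Use the resolution $\Z[F]$ for both. A cochain of $R$ assigns an element of $A$ to each free generator. A cochain of $M'$ is one that sends each generator of weight $(a,g)$ into the summand indexed by $a$. Since $\N^E$ is cancellative, projection onto that summand commutes with the coboundaries, with $h$, and with $\sigma$.
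\end{proof}

By enlarging the lattice, complexes may be allowed as coefficients.

\begin{lemma}\label{complex}
Let $Y$ be a bounded complex of diagrams of finitely generated groups on $E$, with $H_iY=0$ for $i>j$. There are a finite lattice $E'$, a diagram $\A$ of finitely generated groups on $E'$, and an exact functor $X\mapsto X'$ from diagrams on $E$ to diagrams on $E'$, with natural isomorphisms
$$[X',\A[j]]\cong[X,Y]$$
for bounded below complexes $X$. The functor preserves diagrams of finite groups, and it commutes with $T_r$, $h$ and $\sigma$.
\end{lemma}
\begin{proof}
After truncating, $Y[-j]$ is a cochain complex $Y^0\to\dots\to Y^t$. Let $\mathcal S$ be the poset of non-empty subsets of $\{0,\dots,t\}$, and let $E'$ be $E\times\mathcal S$ with a new least element $0$ adjoined. Put $X'(e,b)=X(e)$ and $X'(0)=0$.

Define $\A(e,\{0,\dots,i\})=Y^i(e)$, and let $\A$ be zero at all other elements. Between consecutive initial segments use the differential of $Y$, and between non-consecutive ones use zero. This is a functor because the differential has square zero.

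The constant diagram $\Z$ on $\mathcal S$ has a projective resolution whose $i$th term is the sum of the diagrams represented by the sets with $i+1$ elements. Indeed, the value of this complex at $b$ is the chain complex of the simplex $b$. Tensoring it with a projective resolution of $X$, and extending by zero, gives a projective resolution of $X'$. Therefore $[X',\A[j]]\cong[X,C[j]]$, where $C$ is the \v Cech complex $C^i=\bigoplus_{|b|=i+1}\A(-,b)$. Up to the signs of its differentials, $C$ is $Y[-j]$.
\end{proof}

\section{Optimality of the bounds}\label{sect6}

Let $\mathcal L$ be the category of finitely generated free abelian groups. For any category of abelian groups, $I$ denotes the inclusion functor, regarded as a diagram. The groups $\Ext^*_{\mathcal L}(I,I)$, taken in the category of all diagrams on $\mathcal L$, are the Mac Lane cohomology groups of $\Z$ \cite{J-P}. We use the following theorem of Franjou and Pirashvili \cite{F-P}. Through \cite{P-W}, it is also a consequence of B\"okstedt's computation $\mathrm{THH}_{2q-1}(\Z)\cong\Z/q$ \cite{bokstedt}:
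\begin{equation}\label{bok}
\Ext^{2q}_{\mathcal L}(I,I)\cong\Z/q\qquad\text{for all }q\geq1.
\end{equation}

For a diagram $G$ and $q\geq2$, call $c\in\Ext^{2q-1}(G,G/q)$ a {\em $q$-class} if it has order $q$ and, for every $r\geq1$, the composite
$$T_rG\overset{h}{\longrightarrow}G[r]\overset{c}{\longrightarrow}(G/q)[r+2q-1]$$
is zero. Let $\F$ be a skeleton of the category of finite abelian groups.

\begin{lemma}\label{fin}
The diagram $I$ on $\F$ has a $q$-class for every $q\geq2$.
\end{lemma}
\begin{proof}
For $V\in\mathcal L$, let $U_V=\Z[\Hom(V,-)]$. On $\mathcal L$ this is projective, and $\Hom(U_V,I/q)=V/q$. On $\F$ it is the increasing union of the projective diagrams $\Z[\Hom(V/l!,-)]$, $l\geq1$. The groups of morphisms from these to $I/q$ form an inverse system which is constant, with value $V/q$, for $l\geq q$. Hence, on $\F$ too,
\begin{equation}\label{acyc}
\Hom(U_V,I/q)=V/q,\qquad \Ext^i(U_V,I/q)=0\ \text{ for }i>0.
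\end{equation}

Resolve $I$ on $\mathcal L$ by a complex $X$ of direct sums of functors $U_V$. The same formulas define an augmented complex $X(C)\to C$ for every abelian group $C$. It is exact for finite $C$, by a standard argument (cf.\ \cite[Lecture IV]{scholze}). Namely, choose a simplicial resolution $C_\bullet\to C$ with terms in $\mathcal L$. Then $U_V(C_\bullet)$ resolves $U_V(C)$, so the double complex $X(C_\bullet)$ is quasi-isomorphic both to $X(C)$ and to $C$. By \eqref{acyc}, we conclude that
$$\Ext^*_\F(I,I/q)\cong\Ext^*_{\mathcal L}(I,I/q).$$
These groups are annihilated by $q$. By \eqref{bok}, the connecting map of the sequence $0\to I\to I\to I/q\to0$ on $\mathcal L$ sends $\Ext^{2q-1}_{\mathcal L}(I,I/q)$ onto $\Z/q$. So $\Ext^{2q-1}_\F(I,I/q)$ has an element $c$ of order $q$.

Finally, the term of degree $i$ in $T_rI$ is the direct summand $U_V/U_0$ of $U_V$, where $V=\Hom(\rZ S^r_i,\Z)$. By \eqref{acyc}, $[T_rI,(I/q)[j]]$ is the reduced cohomology $\widetilde H^j(S^r,\Z/q)$. It vanishes for $j=r+2q-1$, so $ch=0$.
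\end{proof}

We next replace $\F$ by a finite poset. The first half of the argument is an additive form of the fact that every category is a localization of a poset; cf.\ \cite{B-K}.

\begin{lemma}\label{poset}
For each $m$, there is a diagram of finite groups on a finite poset which has a $q$-class for every $2\leq q\leq m$.
\end{lemma}
\begin{proof}
Let $\Pi$ be the poset of pairs $(S,\varphi)$, where $S$ is a finite non-empty subset of the ordered set $\N$ and $\varphi:S\to\F$ is a functor, ordered by restriction. Let $w:\Pi\to\F$ be the functor $(S,\varphi)\mapsto\varphi(\max S)$. We claim that
\begin{equation}\label{ff}
w^*:\Ext^*_\F(X,Y)\to\Ext^*_\Pi(w^*X,w^*Y)
\end{equation}
is bijective for all diagrams $X$ and $Y$.

The functor $w^*$ is exact and preserves sums and products. By taking resolutions, we may therefore assume that $X$ is the projective $\Z[\Hom(C,-)]$ and $Y$ is the injective $\Map(\Hom(-,C'),\Q/\Z)$. The left side of \eqref{ff} is then $\Map(\Hom(C,C'),\Q/\Z)$, in degree $0$. By the bar resolution of $w^*X$, the right side is the cohomology, with coefficients in $\Q/\Z$, of the poset of triples
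$$(z,\ a:C\to wz,\ b:wz\to C'),\qquad z\in\Pi.$$
Here $(z,a,b)\leq(z',a',b')$ if $z\leq z'$ and the map $wz\to wz'$ is compatible with $a,a'$ and with $b,b'$. This poset is the disjoint union, over all $f:C\to C'$, of the non-empty subposets $\Pi_f$ where $ba=f$. So it suffices to show that each $\Pi_f$ is weakly contractible.

Given a finite subposet of $\Pi_f$, choose $l\in\N$ greater than all the integers occurring in it. For $z=(S,\varphi)$, let $z^b$ be the extension of $\varphi$ to $S\cup\{l\}$ which has the value $C'$ at $l$ and sends $\max S\to l$ to $b$. The map $(z,a,b)\mapsto(z^b,f,\mathrm{id})$ preserves the order. It lies above the inclusion, and also above the constant map with value $((\{l\},C'),f,\mathrm{id})$. Hence the inclusion of the finite subposet is null-homotopic, and the claim follows.

By Lemma \ref{fin}, $G=w^*I$ has a $q$-class $c_q$ for every $q\geq 2$. The poset $\Pi$ is countable, and each element has finitely many predecessors. So it is the union of an increasing sequence of finite downward closed subsets $\Pi_i$. Restriction to $\Pi_i$ carries a representable diagram to a representable one or to zero. Using a resolution of $G$ by sums of representables, the cochain complex computing $\Ext^*_\Pi(G,G/q)$ is thus the limit of a tower of surjections between the complexes for the $\Pi_i$. The latter have finite cohomology groups, so there is no $\lim^1$ term, and
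$$\Ext^*_\Pi(G,G/q)=\varprojlim\nolimits_i\Ext^*_{\Pi_i}(G,G/q).$$
For large $i$, the restriction of $c_q$ to $\Pi_i$ has order $q$ for all $q\leq m$. The equations $c_qh=0$ are preserved by restriction.
\end{proof}

\begin{proposition}\label{nosection}
For each $k\geq0$, there is a diagram $G$ of finite groups on a finite lattice with the following property. If $r\geq1$ and $s:G[r]\to\tau_{\leq r+k}T_rG$ is a morphism in the derived category such that $hs$ is multiplication by an integer $N$, then $\lambda(\lfloor k/2\rfloor+1)$ divides $N$.
\end{proposition}
\begin{proof}
Let $m=\lfloor k/2\rfloor+1$, and take the poset and the diagram given by Lemma \ref{poset}. Embed the poset in the lattice of its subsets, by sending each element to the set of those below it, and extend the diagram by left Kan extension. The extension takes finite values and restricts to the given diagram. A morphism $s$ on the lattice restricts to one on the poset, so we may argue on the poset.

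Let $2\leq q\leq m$, and let $c$ be a $q$-class. The cone of $T_rG\to\tau_{\leq r+k}T_rG$ is $(r+k+2)$-connective, and $r+k+2>r+2q-1$. Therefore $ch$, which vanishes on $T_rG$, already vanishes on $\tau_{\leq r+k}T_rG$. Then $Nc=chs=0$, and $q$ divides $N$.
\end{proof}

\begin{proposition}\label{classes}
In each of the following two cases, there are a finite lattice, a diagram $G$ of finite groups on it, and a diagram $\A$ of finitely generated groups on it, with the stated property.

$(i)$ Given $n,r\geq2$: there is $c\in[G[r],\A[n+r-1]]$ such that $ch=0$, and $Nc=0$ only if $\lambda(\lfloor n/2\rfloor)$ divides $N$.

$(ii)$ Given $n,r\geq1$: there is $u\in[T_{r+1}G,\A[n+r]]$ such that $Nu\sigma$ factors through $h[1]:T_rG[1]\to G[r+1]$ only if $\lambda(\lceil n/2\rceil)$ divides $N$.
\end{proposition}
\begin{proof}
By Lemma \ref{complex}, we may replace $\A[j]$ by a bounded complex $Y$ of diagrams of finitely generated groups with no homology above degree $j$.

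$(i)$ Take $G$ from Proposition \ref{nosection}, with $k=n-2$. Let $c:G[r]\to Y$ be the map to the cone of $h:\tau_{\leq r+k}T_rG\to G[r]$. This cone has no homology above degree $r+k+1=n+r-1$, and $ch=0$. If $Nc=0$, then $N=hs$ for some $s$. Hence $N$ is divisible by $\lambda(\lfloor k/2\rfloor+1)=\lambda(\lfloor n/2\rfloor)$.

$(ii)$ Take $G$ from Proposition \ref{nosection}, with $k=n-1$. Let $u:T_{r+1}G\to Y=\tau_{\leq r+1+k}T_{r+1}G$ be the truncation map. Suppose that $Nu\sigma=s\circ h[1]$, with $s:G[r+1]\to Y$. Composing with $h:Y\to G[r+1]$ gives $N\,h[1]=hs\circ h[1]$. An endomorphism of $G[r+1]$ is determined by its effect on $H_{r+1}$, where $h[1]$ is an isomorphism. So $hs=N$, and $N$ is divisible by $\lambda(\lfloor k/2\rfloor+1)=\lambda(\lceil n/2\rceil)$.
\end{proof}

\begin{theorem}\label{optimal}
Let $n\geq1$.

$(i)$ For each $r\geq2$, there are a finite commutative inverse monoid $M$ and an $\HH M$-module $\A$ such that the kernel of $\kappa_r:\HG^n(M,\A)\to H^{n+r-1}(M,r;\A)$ has an element of order $\lambda(\lfloor n/2\rfloor)$.

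$(ii)$ For each $r\geq1$, there are such $M$ and $\A$, and a class $u\in H^{n+r}(M,r+1;\A)$, for which $\s^*u$ has order $\lambda(\lceil n/2\rceil)$ in the cokernel of $\kappa_r$.

$(iii)$ Both assertions also hold with $M$ replaced by an ungraded, finitely generated, flat commutative $\Z$-algebra, and $\A$ by a finitely generated module over it.
\end{theorem}
\begin{proof}
Part $(i)$ is trivial for $n=1$. In the other cases of $(i)$ and $(ii)$, take the data of Proposition \ref{classes}, let $M=E\ltimes G$ be as in Example \ref{clifford}, and use the coefficients $\nu^*\A$. Proposition \ref{lattice} turns $c$ and $u$ into classes whose orders, in the kernel and the cokernel respectively, are multiples of the stated numbers. By Theorem \ref{bounds}, the orders are equal to these numbers.

For $(iii)$, use instead the monoid $M'$ of Example \ref{graded}. As $G$ is a retract of its diagram of group completions, Proposition \ref{lattice} gives classes of the same orders for $M'$. Lemma \ref{ring} carries them to the ring $\Z[M']$. The module $A$ there is generated by the summands with $a\in\{0,1\}^E$, so it is finitely generated.
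\end{proof}

\begin{corollary}\label{isogopt}
The multiplier in Corollary \ref{isogeny} is optimal for every $k$.
\end{corollary}
\begin{proof}
If $sh=N$ on $\tau_{\leq k}\Ltop$, then $Nu=(us)h$ for every $u:\Ltop\to\A[k]$. So $N$ annihilates the stable cokernel in dimension $n=k+1$. Now apply Theorem \ref{optimal}$(iii)$.
\end{proof}

\section{Commutative monoids with the same $E_\infty$-structure}\label{sect7}

A simplicial abelian group is determined, up to weak equivalence of simplicial groups, by its homotopy groups. In particular, it is determined by its underlying infinite loop space. For abelian groupoids with a strictly commutative tensor product, the corresponding uniqueness is expressed by the monomorphism $\HG^3(M,\A)\to H^5(M,3;\A)$ of \cite{c-c}. We show that uniqueness fails in every higher dimension. The phenomenon is akin to the topological equivalences between differential graded algebras found by Dugger and Shipley \cite{D-S}.

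\begin{theorem}\label{exotic}
For every $k\geq2$, there are simplicial commutative monoids $X$ and $X'$, with finitely many components and with homotopy only in dimensions $0$ and $k$, which are equivalent as $E_\infty$-spaces but are not weakly equivalent as simplicial commutative monoids.
\end{theorem}
\begin{proof}
Apply Proposition \ref{classes}$(i)$ with $n=r=k+2$. Since $n\geq4$, we obtain a finite lattice $E$ and a non-zero class $c\in\Ext^{k+1}_E(G,\A)$ whose composite with $h:T_rG\to G[r]$ is zero. Let $Y$ be a diagram of simplicial abelian groups representing the fibre of $c:G\to\A[k+1]$, and let $Y'$ represent $G\oplus\A[k]$. Applying Example \ref{clifford} in each degree, put
$$X=E\ltimes Y,\qquad X'=E\ltimes Y'.$$
Both have the finite monoid $M=E\ltimes G$ as $\pi_0$, and their other homotopy groups lie in dimension $k$.

{\em They are equivalent as $E_\infty$-spaces.} Consider $c$ as a map $HG\to\Sigma^{k+1}H\A$ of diagrams of spectra. Its homotopy class lies in $[H\Z\wedge HG,\A[k+1]]$. By the Freudenthal suspension theorem, $T_rG[-r]\to H\Z\wedge HG$ has a $(k+2)$-connective cone, so this group embeds in $[T_rG,\A[r+k+1]]$. There the class becomes $ch=0$. Hence $Y$ and $Y'$ are equivalent as diagrams of connective spectra. Equivalently, for an $E_\infty$-operad $\mathcal O$, they are joined by a zigzag of objectwise weak equivalences of diagrams of $\mathcal O$-algebras.

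For any diagram $W$ of $\mathcal O$-algebras on $E$, the disjoint union $E\ltimes W=\coprod_eW(e)$ is an $\mathcal O$-algebra. An operation on elements of $W(e_1),\dots,W(e_i)$ is performed after pushing them to $W(e_1\vee\dots\vee e_i)$. This construction preserves weak equivalences and extends the one above, so it gives the required zigzag between $X$ and $X'$.

{\em They are not equivalent as commutative monoids.} The projection $X'\to\pi_0X'$ has a section. If $X$ were weakly equivalent to $X'$, then $X\to M$ would have a section in the homotopy category. As $X$ is fibrant, there would be a homomorphism $Z\to X$ whose composite to $M$ is a weak equivalence. Take the parts lying over the elements $\leq e$ of $E$, and group complete them. This gives maps of diagrams
$$Z_e^{\gp}\longrightarrow Y(e)\longrightarrow G(e),$$
whose composite is a weak equivalence by Lemma \ref{gp}. Then $Y\to G$ has a section in the derived category, contradicting $c\neq0$.
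\end{proof}

\begin{thebibliography}{99}

\bibitem{AKM} B. Agrawalla, N. Khlaif, H. Miller, The Andr\'e-Quillen cohomology of commutative monoids, Semigroup Forum 108 (2024) 275-299.

\bibitem{ABM} B. Antieau, B. Bhatt, A. Mathew, Counterexamples to Hochschild-Kostant-Rosenberg in characteristic $p$, Forum Math. Sigma 9 (2021) e49.

\bibitem{B-K} C. Barwick, D.M. Kan, Relative categories: another model for the homotopy theory of homotopy theories, Indag. Math. 23 (2012) 42-68.

\bibitem{B-M} M. Basterra, M.A. Mandell, Homology and cohomology of $E_\infty$ ring spectra, Math. Z. 249 (2005) 903-944.

\bibitem{B-Mc} M. Basterra, R. McCarthy, $\Gamma$-homology, topological Andr\'e-Quillen homology and stabilization, Topology Appl. 121 (2002) 551-566.

\bibitem{bokstedt} M. B\"okstedt, The topological Hochschild homology of $\Z$ and $\Z/p$, preprint, Bielefeld, 1985.

\bibitem{c-c} M. Calvo-Cervera, A.M. Cegarra, Higher cohomologies of commutative monoids, arXiv preprint, February 2016. (Our numbering refers to this version.)

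\bibitem{D-S} D. Dugger, B. Shipley, Topological equivalences for differential graded algebras, Adv. Math. 212 (2007) 37-61.

\bibitem{E-M} S. Eilenberg, S. Mac Lane, On the groups $H(\Pi,n)$ I, Ann. of Math. 58 (1953) 55-106.

\bibitem{F-P} V. Franjou, T. Pirashvili, On the Mac Lane cohomology for the ring of integers, Topology 37 (1998) 109-114.

\bibitem{F-M} E.M. Friedlander, B. Mazur, Filtrations on the homology of algebraic varieties, with an appendix by D. Quillen, Mem. Amer. Math. Soc. 110 (1994), no. 529.

\bibitem{grillet} P.A. Grillet, Commutative Semigroups, Kluwer, Dordrecht, 2001.

\bibitem{grillet22} P.A. Grillet, The Cohomology of Commutative Semigroups: An Overview, Lecture Notes in Math. 2307, Springer, 2022.

\bibitem{illusie} L. Illusie, Complexe cotangent et d\'eformations I, Lecture Notes in Math. 239, Springer, 1971.

\bibitem{J-P} M. Jibladze, T. Pirashvili, Cohomology of algebraic theories, J. Algebra 137 (1991) 253-296.

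\bibitem{lausch} H. Lausch, Cohomology of inverse semigroups, J. Algebra 35 (1975) 273-303.

\bibitem{loday} J.-L. Loday, Cyclic Homology, Grundlehren Math. Wiss. 301, Springer, 1992.

\bibitem{lurie} J. Lurie, Spectral Algebraic Geometry, manuscript, 2018.

\bibitem{MRT} T. Moulinos, M. Robalo, B. To\"en, A universal Hochschild-Kostant-Rosenberg theorem, Geom. Topol. 26 (2022) 777-874.

\bibitem{mundinger} J. Mundinger, On the differentials of the Hochschild-Kostant-Rosenberg spectral sequence, arXiv:2410.01894.

\bibitem{pirashvili} T. Pirashvili, Hodge decomposition for higher order Hochschild homology, Ann. Sci. \'Ecole Norm. Sup. 33 (2000) 151-179.

\bibitem{P-W} T. Pirashvili, F. Waldhausen, Mac Lane homology and topological Hochschild homology, J. Pure Appl. Algebra 82 (1992) 81-98.

\bibitem{HA} D. Quillen, Homotopical Algebra, Lecture Notes in Math. 43, Springer, 1967.

\bibitem{quillen} D. Quillen, On the (co-)homology of commutative rings, Proc. Sympos. Pure Math. 17 (1970) 65-87.

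\bibitem{raksit} A. Raksit, Hochschild homology and the derived de Rham complex revisited, arXiv:2007.02576.

\bibitem{richter} B. Richter, An Atiyah-Hirzebruch spectral sequence for topological Andr\'e-Quillen homology, J. Pure Appl. Algebra 171 (2002) 59-66.

\bibitem{R-W} A. Robinson, S. Whitehouse, Operads and $\Gamma$-homology of commutative rings, Math. Proc. Cambridge Philos. Soc. 132 (2002) 197-234.

\bibitem{scholze} P. Scholze, Lectures on Condensed Mathematics, Bonn, 2019.

\bibitem{schwede} S. Schwede, Stable homotopy of algebraic theories, Topology 40 (2001) 1-41.

\end{thebibliography}
\end{document}
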